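\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Isoperimetric comparison by a maximum principle on loops]{Isoperimetric comparison for Ricci flow on the two-sphere by a maximum principle on loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the comparison theorem of Andrews and Bryan for normalized Ricci flow on the two-sphere: if the isoperimetric profile starts above the cap profile of a positively curved axisymmetric solution, then it stays above. The proof maximizes one function of length, area and time over all closed curves. It uses no existence theory for isoperimetric regions, no continuity or asymptotics of the profile, and no sharp isoperimetric inequality, even in the plane. The sharp curvature bound and the convergence of the flow follow.
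\end{abstract}

\maketitle

\section{Introduction}

Hamilton's Ricci flow \cite{H1}, normalized to preserve area, deforms every metric on a closed surface to one of constant curvature. The sphere is the difficult case. It was settled by Hamilton \cite{H2} for positive curvature and by Chow \cite{Ch} in general, using Harnack and entropy estimates. Hamilton \cite{H3} later gave a second proof, combining an isoperimetric estimate with an analysis of singularities.

Andrews and Bryan \cite{AB} turned that estimate into a comparison theorem between an arbitrary solution and a positively curved axisymmetric one. With the Rosenau solution as the model, they obtained a sharp curvature bound, and convergence as a direct consequence. Bryan \cite{Br} extended the method to other closed surfaces. A note of Ji \cite{Ji} proposes a shorter route to convergence, but does not address the comparison theorem or the sharp bound.

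The proofs in \cite{AB,Br} examine the first time at which the isoperimetric profile touches a barrier. To produce a curve at that time they need the existence and regularity of isoperimetric regions, the joint continuity of the profile in area and time, and a sharp lower bound for the profile at small areas, locally uniform in time. The first comes from geometric measure theory, or from its version for surfaces in \cite{HM}. The other two are treated in detail by Zheng \cite{Zh}.

The proof given here needs none of the three. Write the desired inequality between length and area as $L^2\geq F(A,t)$. We maximize
$$
e^{-2t}\left(\frac{F(A,t)}{L}-L\right)
$$
over all times and all loops, allowing self-intersections and counting area modulo the area of the sphere. Since the deficit $F-L^2$ is divided by $L$ and not by $L^2$, a bound $|A|\leq CL^2$ with any constant keeps a maximizing sequence from collapsing. A positive supremum is therefore attained, by the Arzel\`a--Ascoli theorem. The maximizer is simple because it could otherwise be cut in two, and smooth because it solves an ordinary differential equation. One computation then rules it out. The same maximizer gives the initial comparison with the Rosenau solution, with an explicit starting time.

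Several ingredients are borrowed. The computation on parallel curves, and its use at an extremal curve, are due to Hamilton \cite{H3}. The equation for the barrier, the choice of the Rosenau solution and the outline of Section \ref{sec:conv} are from \cite{AB}. Cutting a loop is the analogue of the connectedness arguments in \cite{SZ,AB}, and concavity of the squared profile goes back to \cite{BP}. Signed area and energy of parametrized loops appear in Hurwitz's proof of the isoperimetric inequality \cite{Hu}, and the multivalued area on the sphere is familiar from the study of curves of prescribed curvature \cite{No,CZ}. The contribution of this paper is the choice of the quantity above, which has a maximum for elementary reasons and still obeys a maximum principle.

\section{Notation and extremal loops}

Throughout, $M$ is the oriented two-sphere, and all metrics are smooth with area $4\pi$. We write $K$ for the Gauss curvature and $d\mu$ for the area form. The normalized Ricci flow is
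\begin{equation}\label{eq:flow}
\partial_tg=-2(K-1)g.
\end{equation}
For $0<\xi<1$, the isoperimetric profile $h_g(\xi)$ is the infimum of $|\partial\Omega|$ over smoothly bounded regions $\Omega$ of area $4\pi\xi$.

A \emph{loop} is a Lipschitz map $\gamma:\RR/\ZZ\to M$. Its length is $L(\gamma)$, and its area is
$$
A(\gamma)=\int_Df^*d\mu\ \in\RR/4\pi\ZZ,
$$
where $f$ is a Lipschitz extension of $\gamma$ to the unit disc $D$. Two extensions glue to a map between spheres, so their integrals differ by $4\pi$ times its degree. By Stokes' theorem, $A(\gamma)=\int_\gamma\alpha$ for any primitive $\alpha$ of $d\mu$ on the complement of a point not on $\gamma$. Thus $A$ is unchanged by orientation-preserving reparametrization and is additive under concatenation. For a smooth simple loop it is the area of the disc on the left.

Let $\|a\|$ denote the distance from $a$ to $4\pi\ZZ$, and identify $M$ with the unit sphere in $\RR^3$. If $\sup|\gamma-\sigma|\leq1$, the linear homotopy from $\gamma$ to $\sigma$, projected radially to $M$, shows that
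\begin{equation}\label{eq:cont}
\|A(\gamma)-A(\sigma)\|\leq C_0\,(L(\gamma)+L(\sigma))\sup|\gamma-\sigma|.
\end{equation}
Taking $\sigma\equiv\gamma(0)$ gives
\begin{equation}\label{eq:crude}
\|A(\gamma)\|\leq C\,L(\gamma)^2
\end{equation}
for short loops, and hence for all loops, since $\|A\|\leq2\pi$. The constants are uniform over a smooth family of metrics $g(t)$, $0\leq t\leq T$.

Call a continuous function $F(a,t)$ on $[0,4\pi]\times[0,T]$ \emph{admissible} if it is smooth for $0<a<4\pi$, is concave in $a$, and satisfies $0\leq F\leq4\pi\|a\|$. Primes denote derivatives in $a$. We regard $F(\cdot,t)$ as a function on $\RR/4\pi\ZZ$, where it is subadditive:
\begin{equation}\label{eq:sub}
F(a+b,t)\leq F(a,t)+F(b,t).
\end{equation}
Indeed, let $a,b\in(0,4\pi)$. If $a+b\leq4\pi$, this holds because $F(a,t)/a$ is nonincreasing. Otherwise apply that case to $F(4\pi-\cdot,t)$ at the points $4\pi-a$ and $4\pi-b$.

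\begin{theorem}\label{thm:loop}
Let $g(t)$, $0\leq t\leq T$, be a smooth family of metrics, with $T=0$ allowed, and let $F$ be admissible. Suppose that $h_{g(t)}(\xi)^2<F(4\pi\xi,t)$ for some $\xi$ and $t$. Then there is $\eps_0>0$ such that, with $\eps=\eps_0e^{2t}$, the quantity
$$
W(\gamma,t)=L^2+\eps L-F(A,t)
$$
is nonnegative for all loops and all $t$, and vanishes at some time on a smooth simple loop. Here $L$ and $A$ are measured in $g(t)$.
\end{theorem}

\begin{proof}
Take a region with $|\partial\Omega|^2<F(|\Omega|,t)$, and orient its boundary curves $\gamma_i$ with $\Omega$ on the left. The indicator functions of the discs on their left sum to that of $\Omega$ plus an integer constant, so $|\Omega|=\sum A(\gamma_i)$ modulo $4\pi$. By \eqref{eq:sub}, some $\gamma_i$ has $L^2<F(A,t)$. Hence
$$
\eps_0:=\sup\ e^{-2t}\left(\frac{F(A,t)}{L}-L\right)>0,
$$
where the supremum is over nonconstant loops and $t\in[0,T]$. We have $F\leq8\pi^2$, and $F(A,t)\leq4\pi CL^2$ by \eqref{eq:crude}. So $\eps_0$ is finite, and the lengths in a maximizing sequence $(\gamma_j,t_j)$ are bounded above and away from zero. By the choice of $\eps_0$, $W\geq0$.

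Parametrize the $\gamma_j$ with constant speed. After passing to a subsequence, $t_j\to t$, the lengths tend to some $\ell>0$, and $\gamma_j$ converges uniformly to a loop $\gamma$ with $L(\gamma)\leq\ell$. The areas converge by \eqref{eq:cont}, so $F(A(\gamma),t)=\ell^2+\eps\ell>0$. Thus $W(\gamma,t)=0$ and $A(\gamma)\neq0$. In particular $\gamma$ is not constant. Fix this $t$, and reparametrize $\gamma$ with constant speed.

If $\gamma$ passed twice through a point, it would split into two loops with lengths $L_1,L_2>0$ and areas $A_1,A_2$. Then
$$
L^2+\eps L>\sum_{i=1}^2(L_i^2+\eps L_i)\geq F(A_1,t)+F(A_2,t)\geq F(A,t),
$$
contrary to $W(\gamma,t)=0$. So $\gamma$ is simple.

The energy $E(\sigma)=\int_0^1|\dot\sigma|^2$ is at least $L(\sigma)^2$, with equality for $\gamma$. Hence $\gamma$ minimizes $E+\eps\sqrt E-F(A,t)$. The first variation of $A$ along a vector field $V$ is $\int_0^1d\mu(V,\dot\gamma)$. So in local coordinates $\gamma$ is a weak solution of
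$$
\frac{d}{du}\left(g_{ij}\dot\gamma^j\right)=\tfrac12\partial_ig_{jk}\,\dot\gamma^j\dot\gamma^k+c\,d\mu(\partial_i,\dot\gamma)
$$
for a constant $c$. The right side is bounded, so $\dot\gamma$ is Lipschitz, and by iteration $\gamma$ is smooth. Its speed is $L>0$, so it is an embedding.
\end{proof}

\section{The comparison theorem}

Let $\gamma$ be a smooth simple loop and fix a time $t_0$. For small $|r|$, let $\gamma_r=\partial\Omega_r$ be the parallel curve at signed $g(t_0)$-distance $r$, measured outward from the disc $\Omega_0$ on the left of $\gamma$. Write $L(r,t)$ and $A(r,t)$ for its length and area in $g(t)$. At $t=t_0$, the first variation formulas and the Gauss--Bonnet theorem give
\begin{equation}\label{eq:r}
A_r=L,\qquad L_r=2\pi-\int_{\Omega_r}K,\qquad L_{rr}=-\int_{\gamma_r}K.
\end{equation}
In particular, if $(\gamma,t_0)$ is the zero of $W$ given by Theorem \ref{thm:loop}, then the conditions $W=W_r=0$ read
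\begin{equation}\label{eq:crit}
F=L^2+\eps L,\qquad F'=(2+\eps/L)L_r.
\end{equation}

Under the flow \eqref{eq:flow} we also have $L_t=L-\int_{\gamma_r}K$ and $A_t=2A-2\int_{\Omega_r}K$. With $\Box=\partial_t-\partial_r^2$, it follows that at $t=t_0$
$$
\Box L=L,\qquad\Box A=2A-4\pi+L_r.
$$
By the chain rule,
\begin{equation}\label{eq:box}
\Box\left(L^2-F(A,t)\right)=2L^2-2L_r^2-F_t+(4\pi-2A-L_r)F'+L^2F''.
\end{equation}

\begin{theorem}\label{thm:barrier}
Let $g(t)$, $0\leq t\leq T$, solve \eqref{eq:flow}, and let $F$ be admissible with
\begin{equation}\label{eq:F}
F_t\leq FF''-(F')^2+(4\pi-2a)F'+2F\qquad\text{for }0<a<4\pi.
\end{equation}
If $h_{g(t)}(\xi)^2\geq F(4\pi\xi,t)$ for all $\xi$ at $t=0$, then the same holds at every $t\in[0,T]$.
\end{theorem}

\begin{proof}
If not, Theorem \ref{thm:loop} gives a smooth simple loop and a time $t_0$ at which $W$ attains its minimum value $0$. This loop has $L^2<F(A,t_0)$, so $t_0>0$. Therefore $\Box W\leq0$ at $(r,t)=(0,t_0)$. But $\Box(\eps L)=3\eps L$, so \eqref{eq:box}, \eqref{eq:F} and then \eqref{eq:crit} give
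\begin{align*}
\Box W&\geq3\eps L+(L^2-F)(2+F'')+(F'-2L_r)(F'+L_r)\\
&=\eps L\,(1-F'')+\frac{\eps}{L}\left(3+\frac{\eps}{L}\right)L_r^2\ >\ 0.\qedhere
\end{align*}
\end{proof}

Now let $\tilde g(t)$ be an axisymmetric solution of \eqref{eq:flow}. Its \emph{cap profile} $\varphi(\xi,t)$ is the length of the circle of latitude bounding the cap of area $4\pi\xi$ about the north pole. The main theorem of Andrews and Bryan \cite[Theorem 6]{AB} is the following. No reflection symmetry of $\tilde g$ is assumed.

\begin{theorem}\label{thm:main}
Let $\tilde g(t)$ be an axisymmetric solution of \eqref{eq:flow} with positive curvature and cap profile $\varphi$, and let $g(t)$ be any solution of \eqref{eq:flow}. If $h_{g(0)}\geq\varphi(\cdot,0)$, then $h_{g(t)}\geq\varphi(\cdot,t)$ for as long as both solutions exist.
\end{theorem}

\begin{proof}
Put $F(a,t)=\varphi(a/4\pi,t)^2$. The circles of latitude of $\tilde g$ satisfy $L^2=F(A,t)$ identically in $r$ and $t$. Differentiating in $r$ and using \eqref{eq:r}, we get
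$$
F'=2L_r=4\pi-2\int_{\Omega_r}\tilde K.
$$
Thus $F'$ decreases from $4\pi$ to $-4\pi$. Since $F$ vanishes at $a=0$ and $a=4\pi$, it is admissible. On these circles the left side of \eqref{eq:box} is zero, and substituting $L^2=F$ and $L_r=F'/2$ gives \eqref{eq:F} with equality. Theorem \ref{thm:barrier} now applies on every interval $[0,T]$ on which both solutions exist.
\end{proof}

\begin{remark}
Andrews and Bryan pass through an auxiliary result \cite[Theorem 3]{AB}, which is not needed here. In it \eqref{eq:F} is strict, $\sqrt F$ is strictly concave, and $F\leq4\pi\|a\|$ near the endpoints (their proof uses this at both ends, locally uniformly in $t$). Loops give that version too, if one admits Hurwitz's planar inequality, which in normal coordinates yields $4\pi\|A\|\leq(1+O(L))L^2$. Suppose $\sup F/L^2=1+\eps>1$, and use $W=(1+\eps)L^2-F$. The planar inequality prevents collapse. Strict subadditivity of $\sqrt F$ at nonzero arguments replaces \eqref{eq:sub}, and regularity is unchanged. At the zero of $W$, \eqref{eq:box} gives the contradiction $\Box W>\frac{\eps}{1+\eps}\left((F')^2-FF''\right)\geq0$.
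\end{remark}

\section{The Rosenau solution and the curvature bound}

For $\lambda>0$ define
$$
G(a,\lambda)=8\pi^2\,\frac{\cosh\lambda-\cosh y}{\lambda\sinh\lambda},\qquad y=\lambda\left(1-\frac{a}{2\pi}\right).
$$
With $\lambda=\lambda_0e^{-2t}$, the function $F(a,t)=G(a,\lambda)$ is the squared cap profile of the Rosenau solution, as computed in \cite{AB}. The properties we need can be checked directly. We have $G(4\pi-a,\lambda)=G(a,\lambda)$, $G(0,\lambda)=0$, and
\begin{equation}\label{eq:G}
G\leq\frac{8\pi^2}{\lambda},\qquad G'=4\pi\frac{\sinh y}{\sinh\lambda},\qquad G''=-2\lambda\frac{\cosh y}{\sinh\lambda}.
\end{equation}
So $F$ is admissible. It satisfies \eqref{eq:F} with equality, because $\lambda_t=-2\lambda$ and $y_t=-2y$ give
$$
F_t-2F-(4\pi-2a)F'=16\pi^2\,\frac{1-\cosh\lambda\cosh y}{\sinh^2\lambda}=FF''-(F')^2.
$$

\begin{theorem}\label{thm:initial}
Let $g$ be a metric on $M$, let $\kappa=\max K$, and let $C$ be the constant in \eqref{eq:crude}. If $\lambda>\kappa(1+4\pi C)$, then $h_g(\xi)^2\geq G(4\pi\xi,\lambda)$ for all $\xi$.
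\end{theorem}

\begin{proof}
If not, take the loop given by Theorem \ref{thm:loop} with $T=0$. By the symmetry of $G$ we may reverse it if necessary, so that $0<A\leq2\pi$. Then $G'\geq0$ at $A$, so $G'\geq2L_r$ by \eqref{eq:crit}. With $x=\lambda A/2\pi$, \eqref{eq:r} and \eqref{eq:G} give
$$
4\pi-2\kappa A\leq2L_r\leq4\pi\frac{\sinh(\lambda-x)}{\sinh\lambda}\leq4\pi e^{-x}\leq\frac{4\pi}{1+x}.
$$
This rearranges to $\lambda\leq\kappa(1+x)$. But $A\leq CL^2\leq CG\leq8\pi^2C/\lambda$, so $x\leq4\pi C$, a contradiction.
\end{proof}

We now recover the curvature estimate \cite[Theorem 8]{AB}. The bound $\lambda\coth\lambda$ in it is the curvature of the Rosenau solution at its poles.

\begin{theorem}\label{thm:curv}
Let $g(t)$ solve \eqref{eq:flow}, and choose $\lambda_0>\kappa(1+4\pi C)$, where $\kappa$ and $C$ refer to $g(0)$. Then, with $\lambda=\lambda_0e^{-2t}$,
$$
K\leq\lambda\coth\lambda\leq\sqrt{1+\lambda^2}\leq1+\tfrac12\lambda_0^2e^{-4t}
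$$
for as long as the solution exists.
\end{theorem}

\begin{proof}
By Theorems \ref{thm:barrier} and \ref{thm:initial}, small geodesic circles about any point $p$ satisfy
$$
L^2\geq G(A,\lambda)=4\pi A-(\lambda\coth\lambda)A^2+O(A^3).
$$
By \eqref{eq:r} they also satisfy $d(L^2)/dA=2L_r=4\pi-2K(p)A+o(A)$, so that $L^2=4\pi A-K(p)A^2+o(A^2)$. This proves the first inequality. The others follow from $(\lambda\coth\lambda)^2=\lambda^2+(\lambda/\sinh\lambda)^2\leq\lambda^2+1$.
\end{proof}

\section{Convergence to a round metric}\label{sec:conv}

The remaining steps are standard. We use two general facts about \eqref{eq:flow}: the solution continues as long as $|K|$ is bounded \cite[Theorem 14.1]{H1}, and a uniform bound on $|K|$ gives a uniform bound on each $|\nabla^mK|$ for $t\geq1$ \cite[Section 7]{H4}.

Since $\partial_tK=\Delta K+2K(K-1)$, the maximum principle gives $K\geq\min\{0,\min K(\cdot,0)\}$. Together with Theorem \ref{thm:curv}, this bounds $|K|$ by a constant $\kappa_1$, so the solution exists for all time. By Gauss--Bonnet and Theorem \ref{thm:curv},
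\begin{equation}\label{eq:L1}
\int_M|K-1|\,d\mu=2\int_M(K-1)_+\,d\mu\leq4\pi\lambda_0^2e^{-4t}.
\end{equation}

By Klingenberg's lemma \cite[Chapter 5]{CE}, the injectivity radius is either at least $\pi/\sqrt{\kappa_1}$ or half the length of a simple closed geodesic. Each side of such a geodesic has total curvature $2\pi$, so $\|A\|\geq2\pi/\kappa_1$. The concavity of $G$ then gives
$$
L^2\geq G(A,\lambda)\geq\frac{G(2\pi,\lambda)}{\kappa_1}\geq\frac{8\pi^2\tanh(\lambda_0/2)}{\kappa_1\lambda_0}.
$$
Hence for $t\geq1$ every point has a normal coordinate disc of fixed radius on which the metric is uniformly equivalent to the Euclidean one, with uniform bounds on all derivatives. On such a disc the Gagliardo--Nirenberg inequality \cite{Ni} states that
$$
\|f\|_{C^k}\leq C_{k,m}\|f\|_{L^1}^{\frac{m-k}{m+2}}\|f\|_{C^m}^{\frac{k+2}{m+2}},\qquad0\leq k<m.
$$
Taking $f=K-1$ and $m$ large, and using \eqref{eq:L1}, we obtain
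$$
|\nabla^k(K-1)|\leq C_{k,\delta}\,e^{-(4-\delta)t}\qquad(t\geq1)
$$
for every $k\geq0$ and $\delta>0$. Thus $\partial_tg$ and all its covariant derivatives decay exponentially. Integrating in time, as in \cite[Section 17]{H1}, shows that $g(t)$ converges smoothly to a metric with $K\equiv1$.

\end{document}
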